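\documentclass[aps,twocolumn,amssymb,amsmath,nofootinbib]{revtex4}
\usepackage{bm}
\newcommand{\ep}{\varepsilon}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Particle creation in Bose--Einstein condensates beyond mean field theory:
Exact first-order backreaction and its infrared law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the quantum backreaction on particle creation in a homogeneous
Bose--Einstein condensate from the $N$-body Hamiltonian. The gas starts in its
exact ground state, and the interaction has an arbitrary time profile. The
complete $1/N$ correction to the spectrum is obtained explicitly, with a bound on
the remainder. It contains a sum of squared amplitudes for creating three
quasiparticles, which no rediagonalization of the Bogoliubov--de Gennes
Hamiltonian can remove. At small wave number $k$ the correction is $F(ckt)/(nk)$,
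where $n$ is the density, $c$ is the sound velocity, and $F$ is an explicit
integral over the created pairs. The correction to the structure factor tends to
a nonzero constant in the same limit. Hence the leading backreaction effect at
long wavelengths cannot be described by a free field on a corrected effective
metric.
\end{abstract}

\maketitle

\section{Introduction}

A quantum field prepared in its vacuum acquires particles when the spacetime
depends on time \cite{BD}. Phonons in a Bose--Einstein condensate (BEC) behave as
such a field \cite{Unruh,BLV}, and their creation by a time-dependent interaction
has been observed in density correlations \cite{Hung,Viermann}. Since the
microscopic Hamiltonian is known, a BEC also allows prescriptions for the
backreaction of the created particles to be tested \cite{SUXF}.

Kurita, Kobayashi, Ishihara, and Tsubota \cite{KKIT} studied the backreaction on
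the creation spectrum itself, using Kita's conserving gapless mean field theory
\cite{Kita}. They found that it corrects the effective metric and the mode
functions. The spectrum keeps its usual form $\sum_k|B_{jk}|^2$, whether it is
computed from the Klein--Gordon (KG) product or by rediagonalizing the
Bogoliubov--de Gennes (BdG) Hamiltonian. Later work obtained corrections to the
condensate \cite{BRF,CBFP} and a renormalized metric for second-order
perturbations \cite{PF}. Most recently, Baak and Lee \cite{BL} derived a corrected
metric and an effective mass for the phonon field. As they point out, the
fluctuating parts of the backreaction sources are not included.

Such fluctuations are the subject of stochastic gravity \cite{HV}, for which Keser
and Galitski \cite{KG} formulated a hydrodynamic BEC analog. They also appear in
simulations of analog preheating \cite{RMP,BC}. Van Regemortel {\it et al}.\
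\cite{VR} integrated a truncated hierarchy of correlation functions after an
interaction ramp and reduced it to kinetic equations (see also Ref.~\cite{DC}).
In mathematical physics, $1/N$ expansions of the ground state and of the dynamics
are known to all orders \cite{BPS,BPPS}. To our knowledge, these works do not
determine the long-wavelength backreaction on the creation spectrum.

Our aim is to determine it without any closure assumption. We treat a homogeneous
gas, which is the analog of a flat expanding universe, and obtain three results.
First, we find the complete $1/N$ correction to the spectrum for every mode
[Eqs.~(\ref{exactN}), (\ref{nu}), and (\ref{m})]. Second, we show that this
correction grows as $1/k$ at long wavelengths and compute its coefficient
[Eq.~(\ref{F})]. Third, we show that no redefinition of particles by a Bogoliubov
transformation removes it [Eq.~(\ref{nulim})]. For some protocols the formula of
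Ref.~\cite{KKIT} gives an occupation of order $N^{-2}$, whereas the true
occupation is of order $N^{-1}$.

Section~\ref{sec:basic} defines the model and the spectrum. In
Sec.~\ref{sec:first} we derive the field equation and the first-order spectrum.
Section~\ref{sec:soft} treats long wavelengths and compares the result with BdG
rediagonalization. We conclude in Sec.~\ref{sec:end}. The two appendices justify
the expansion.

\section{Basic equations: mode functions and particle number}
\label{sec:basic}

We set $\hbar$ and the atomic mass to one and consider $N=nL^d$ bosons in a
periodic box of side $L$, with $d=1,2$, or $3$. With $\ep=N^{-1/2}$ and
$e_q=q^2/2$, the Hamiltonian is
\begin{align}
H(t)&=\sum_q e_q a_q^\dagger a_q+\frac12\sum_{q\ne0}U_q(t)\,r_qr_{-q},\label{H}\\
r_q&=\ep\sum_p a_{p-q}^\dagger a_p .
\end{align}
Up to a constant, this describes a pair potential with Fourier transform $U_q/n$.
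Subscripts and dot products involve wave vectors; elsewhere $q$ means $|q|$.

We assume that $U_q(t)$ is bounded, nonnegative, isotropic, continuously
differentiable in $q$, piecewise continuous in $t$, and zero for $q>\Lambda$. It
equals $U_q^{\rm in}$ for $t\le0$ and $U_q^{\rm out}$ for $t\ge t_0$, with
\begin{equation}
U_0^{\rm in}=c_0^2>0,\qquad U_0^{\rm out}=c^2>0 .
\end{equation}
The change of $U$ need not be small or slow. The state $\Psi(t)$ starts from the
ground state of $H(0)$, which is unique and therefore has zero momentum and even
parity. Taking $N\to\infty$ at fixed $U$ and $L$ is the weak-coupling limit at
fixed healing length.

The Bogoliubov mode functions solve
\begin{equation}
\ddot f_q+\omega_q(t)^2f_q=0,\qquad \omega_q^2=e_q(e_q+2U_q).
\label{mode}
\end{equation}
With $s_q=e_q/\omega_q$, we choose $f_q=\sqrt{s_q^{\rm in}}\,
e^{-i\omega_q^{\rm in}t}$ for $t\le0$, so that $f_q\dot f_q^*-f_q^*\dot f_q=iq^2$.
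For $t\ge t_0$,
\begin{equation}
f_q=\sqrt{s_q}\,\big(\alpha_qe^{-i\omega_qt}+\beta_qe^{i\omega_qt}\big).
\label{out}
\end{equation}
From now on $\omega_q$ and $s_q$ without a label take their final values. The
spectrum without backreaction is $n_q=|\beta_q|^2$, and $|\alpha_q|^2=1+n_q$.

In the analog spacetime the density is the momentum conjugate to the scalar
field. We define phonons by the KG product, in its form valid at all wavelengths
\cite{BGJ}, but we evaluate it on the exact density $r_k$ and on
$\dot r_k=i[H,r_k]$:
\begin{equation}
b_k=\frac{i}{k^2}\big(f_k^*\dot r_k-\dot f_k^*r_k\big),\qquad
b_k^{\rm out}=\frac{\omega_kr_k+i\dot r_k}{\sqrt{2k^2\omega_k}} .
\label{b}
\end{equation}
One has $[r_k,\dot r_{-k}]=ik^2$ exactly, and $[\dot r_k,\dot r_{-k}]$ is
proportional to the total momentum. Hence $\av{[b_k,b_k^\dagger]}=1$ and
$\av{[b_k,b_{-k}]}=0$ for every $N$. Furthermore,
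$r_k=f_kb_k+f_k^*b_{-k}^\dagger$, and for $t\ge t_0$ we have
$b_k^{\rm out}=e^{-i\omega_kt}(\alpha_kb_k+\beta_k^*b_{-k}^\dagger)$. Let
\begin{equation}
\nu_k=\av{b_k^\dagger b_k},\qquad m_k=\av{b_kb_{-k}} .
\end{equation}
The spectrum $\cN_k=\av{b_k^{{\rm out}\dagger}b_k^{\rm out}}$ and the structure
factor $S_k=\av{r_{-k}r_k}$ are then exactly
\begin{align}
\cN_k&=n_k+(1+2n_k)\nu_k+2\,{\rm Re}(\alpha_k\beta_km_k),\label{exactN}\\
S_k&=|f_k|^2(1+2\nu_k)+2\,{\rm Re}(f_k^2m_k).\label{exactS}
\end{align}
A rediagonalization replaces $b_k$ by $\lambda b_k+\lambda'b_{-k}^\dagger$ with
$|\lambda|^2-|\lambda'|^2=1$. The smallest occupation obtainable in this way is
\begin{equation}
\cN_k^{\min}=\sqrt{(\nu_k+\tfrac12)^2-|m_k|^2}-\tfrac12 .
\label{min}
\end{equation}
In Bogoliubov theory $\nu_k=m_k=0$, so these two quantities contain the whole
backreaction on the spectrum.

\section{Particle creation with backreaction}
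\label{sec:first}

\subsection{Field equation}

As the variable conjugate to the density we use the logarithm of the atomic field
$\psi$,
\begin{equation}
\ln\frac{\psi(x)}{a_0L^{-d/2}}={\rm const}+\ep\sum_{q\ne0}u_qe^{iq\cdot x}.
\label{log}
\end{equation}
This is an operator form of the collective variables of Bogoliubov and Zubarev
\cite{BZ}. Appendix~\ref{app:A} defines $u_q$ precisely. It shows that, up to
$O(\ep^3)$,
\begin{equation}
[u_q,r_p]=\delta_{q+p,0},\qquad [u_q,u_p]=[r_q,r_p]=0,
\label{ccr}
\end{equation}
and that the Heisenberg equations are, to the same accuracy,
\begin{align}
i\dot u_q&=e_qu_q+U_qr_q+\frac\ep2\sum_{p+l=q}(p\cdot l)\,u_pu_l,\label{eqU}\\
i\dot r_q&=q^2u_q-e_qr_q+\ep\sum_{p+l=q}(q\cdot l)\,r_pu_l .\label{eqR}
\end{align}
All wave vectors in the sums are nonzero. In this section and in the appendices,
$O(\ep^j)$ means a bound $C\ep^{j-\eta}$ for any $\eta>0$, at fixed $L$ and $t$.
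The advantage of these variables is that there is a single vertex, which is cubic
and contains two gradients.

For $\sigma=\pm$, define
\begin{equation}
f_q^+=f_q,\quad f_q^-=f_q^*,\quad
g_q^\sigma=\frac{f_q^\sigma}{2}+\frac{i\dot f_q^\sigma}{q^2}.
\end{equation}
The pairs $(r_q,u_q)=(f_q^\sigma,g_q^\sigma)$ solve the linear part of
Eqs.~(\ref{eqU}) and (\ref{eqR}). We therefore introduce operators
$\gamma_q^\sigma$ by
\begin{equation}
r_q=\sum_\sigma f_q^\sigma\gamma_q^\sigma,\qquad
u_q=\sum_\sigma g_q^\sigma\gamma_q^\sigma ,
\end{equation}
that is, $\gamma_q^+=f_q^*u_q-g_q^-r_q$ and $\gamma_q^-=g_q^+r_q-f_qu_q$. They
satisfy $[\gamma_q^+,\gamma_p^-]=\delta_{q+p,0}$. At leading order $\gamma_q^+$
annihilates a quasiparticle and $\gamma_{-q}^-$ creates one. Their equation of
motion is
\begin{equation}
i\dot\gamma_q^\sigma=\sigma\ep Q_q^\sigma,\quad
Q_q^\sigma=\frac12\sum_{\substack{p+l=q\\ \sigma',\sigma''}}
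V_{-q,p,l}^{-\sigma,\sigma',\sigma''}\gamma_p^{\sigma'}\gamma_l^{\sigma''},
\label{eom}
\end{equation}
where, for $k+p+l=0$,
\begin{align}
V_{kpl}^{\sigma\sigma'\sigma''}={}&(p\cdot l)f_k^\sigma g_p^{\sigma'}g_l^{\sigma''}
+(k\cdot l)g_k^\sigma f_p^{\sigma'}g_l^{\sigma''}\nonumber\\
&+(k\cdot p)g_k^\sigma g_p^{\sigma'}f_l^{\sigma''}.
\label{V}
\end{align}
The vertex is symmetric in its three legs and is unchanged if all wave vectors
are reversed.

Inserting Eq.~(\ref{eqR}) into Eq.~(\ref{b}) gives
\begin{equation}
b_k=\gamma_k^++\ep\mu j_k,\qquad
b_k^\dagger=\gamma_{-k}^-+\ep\mu^*j_{-k},
\label{bgamma}
\end{equation}
with $\mu=if_k^*/k^2$ and $j_q=-i\sum_{p+l=q}(q\cdot l)r_pu_l$. The part of
$j_{-k}$ with two equal signs is $\frac12\sum Y^\sigma\gamma_p^\sigma
\gamma_l^\sigma$, where $k+p+l=0$ and
\begin{equation}
Y^\sigma=i\big[(k\cdot l)f_p^\sigma g_l^\sigma+(k\cdot p)g_p^\sigma f_l^\sigma\big].
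\label{Y}
\end{equation}

\subsection{Particle creation spectrum}

We now fix $k$ and drop the labels $k,p,l$. The sum $\sum_p$ runs over
$p\ne0,-k$, with $l=-k-p$. Define
\begin{align}
T^+&=-i\int_{-\infty}^tV^{---}ds,\qquad T^-=i\int_{-\infty}^tV^{+++}ds,\nonumber\\
M&=-i\int_{-\infty}^tV^{-++}T^+ds .
\label{TM}
\end{align}
For $s\le0$ each integrand is a single exponential, and we use the rule
$\int_{-\infty}^0e^{i\Omega s}ds=1/(i\Omega)$. Thus, with
$\Omega=\omega_k^{\rm in}+\omega_p^{\rm in}+\omega_l^{\rm in}$, at $t=0$
\begin{equation}
T^+=-\frac{V^{---}}{\Omega},\quad T^-=-\frac{V^{+++}}{\Omega},\quad
M=-\frac{V^{-++}T^+}{2\omega_k^{\rm in}} .
\label{init}
\end{equation}

The following statements hold at all times.

(i) The average of a product of four $\gamma$'s is given, up to $O(\ep)$, by
Wick's theorem for a vacuum annihilated by $\gamma^+$.

(ii) $\av{\gamma_k^\sigma\gamma_p^\sigma\gamma_l^\sigma}=\ep T^\sigma+O(\ep^2)$.
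Triple averages with unequal signs are $O(\ep^2)$.

(iii) Up to $O(\ep^3)$,
\begin{equation}
\av{\gamma_{-k}^-\gamma_k^+}=\frac{\ep^2}2\sum_pT^+T^-,\quad
\av{\gamma_k^+\gamma_{-k}^+}=\ep^2\sum_pM .
\label{two}
\end{equation}

Appendix~\ref{app:B} proves them at $t=0$. Statement (i) persists because
$\dot\gamma=O(\ep)$. For (ii), note that Eq.~(\ref{eom}) is generated by the
commutator with $(\ep/6)\sum V\gamma\gamma\gamma$. No two of $k,p,l$ add to zero,
so only complete contractions between this cubic form and the triple survive. By
(i), $i\partial_t\av{\gamma\gamma\gamma}$ is then $\ep V^{---}$ for the signs
$+++$, $-\ep V^{+++}$ for $---$, and zero otherwise, up to $O(\ep^2)$. This gives
(ii). Using (ii) in Eq.~(\ref{eom}), we find, up to $O(\ep^3)$,
\begin{align}
i\partial_t\av{\gamma_{-k}^-\gamma_k^+}
&=\frac{\ep^2}{2}\sum_p\big(V^{---}T^--V^{+++}T^+\big),\nonumber\\
i\partial_t\av{\gamma_k^+\gamma_{-k}^+}&=\ep^2\sum_pV^{-++}T^+ ,
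\end{align}
and integration gives (iii).

Equation (\ref{bgamma}) and (i)--(iii) now yield
\begin{equation}
\nu_k=\frac{\ep^2}2\sum_p(T^++\mu Y^-)(T^-+\mu^*Y^+)+O(\ep^3).
\end{equation}
The two factors are complex conjugates. Indeed, $k+p+l=0$ implies
\begin{align}
V^{+++}-(V^{---})^*&=-i\partial_t(f_kf_pf_l),\nonumber\\
Y^+-(Y^-)^*&=-ik^2f_pf_l ,
\end{align}
so that $T^--(T^+)^*=f_kf_pf_l=-\mu^*[Y^+-(Y^-)^*]$. Treating $m_k$ in the same
way, we arrive at our first result:
\begin{align}
\nu_k&=\frac1{2N}\sum_p\big|T^++\mu Y^-\big|^2+O(\ep^3),\label{nu}\\
m_k&=\frac1N\sum_p\Big[M+\mu Y^+T^++\frac{\mu^2}2Y^+Y^-\Big]+O(\ep^3).\label{m}
\end{align}
Together with Eq.~(\ref{exactN}), these give the spectrum with an error of at most
$CN^{-3/2+\eta}$. Only the solutions of the linear equation (\ref{mode}) are
needed. The sums are finite: $g_q^-=0$ for $q>\Lambda$, so $T^+$ and $Y^-$ vanish
when both $p$ and $l$ exceed $\Lambda$.

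To this accuracy we can write
\begin{equation}
\cN_k=|\beta_k+\alpha_k^*m_k^*|^2+(1+2n_k)\nu_k,\quad \cN_k^{\min}=\nu_k .
\label{split}
\end{equation}
The first term of $\cN_k$ has the form found in Ref.~\cite{KKIT}, with a corrected
Bogoliubov coefficient. The second does not. It counts phonons $k$ that appear
together with two other quasiparticles, $p$ and $l$.

The static gas provides two checks. To first order in $U$ one has
$g_q^-=-U_q/q^2$ at $t=0$, and only the last term of Eq.~(\ref{m}) contributes.
This gives $S_k=1-2(1-1/N)U_k/k^2$, in agreement with elementary perturbation
theory. For general $U$ and $k\to0$, only $M$ survives, and at $t=0$ it tends to
$D_p^2/(8c^2\omega_p)$, where
\begin{equation}
D_p=\frac{e_pU_p}{\omega_p}=n\frac{\partial\omega_p}{\partial n}.
\label{D}
\end{equation}
(The derivative is taken at fixed pair potential.) Then $S_k\simeq k/(2\tilde c)$
with $\tilde c^2=c^2-(2N)^{-1}\sum_pD_p^2/\omega_p$. This is the sound velocity
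that follows from the Bogoliubov ground-state energy, as it should be
\cite{Beliaev}.

\section{Backreaction at long wavelengths}
\label{sec:soft}

\subsection{Scaling law}

We denote the coefficients of $1/n$ in $\cN_k$, $S_k$, $\nu_k$, and $m_k$ by a
superscript $(1)$. We let $k\to0$ through allowed wave vectors, which forces
$L\to\infty$, and hold
\begin{equation}
\tau=ckt>0
\end{equation}
fixed. Thus $t$ is comparable to the period of the mode. We may assume that the
direction $\hat k$ converges; the limits below do not depend on it.

We first bound the summands. Equation (\ref{mode}) is a linear system for
$(f_q,\dot f_q/q)$ with coefficients $O(q)$. Outside $[0,t_0]$ the ratio
$\omega_q/q$ is bounded above and away from zero for bounded $q$. Hence, for
bounded $q$ and all times,
\begin{equation}
|f_q|\le Cq^{1/2},\quad|\dot f_q|\le Cq^{3/2},\quad|g_q^\sigma|\le Cq^{-1/2}.
\end{equation}
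Since $p$ and $l$ are bounded, $|V|\le Ck^{1/2}$, $|Y^\sigma|\le Ck$, and
$|\mu|\le Ck^{-3/2}$. Equations (\ref{TM}) and (\ref{init}) then give
$|T^+|\le Ck^{-1/2}$ and $|M|\le C/k$. After multiplication by $k$, the summands
of Eqs.~(\ref{nu}) and (\ref{m}) are therefore uniformly bounded and have bounded
support. By dominated convergence, it suffices to find their limits as $p$ tends
to a fixed nonzero vector, and to replace $L^{-d}\sum_p$ by
$\int_p=\int d^dp/(2\pi)^d$.

For $t\ge t_0$, Eq.~(\ref{out}) gives
\begin{equation}
g_p^+=h_+\alpha_pe^{-i\omega_pt}+h_-\beta_pe^{i\omega_pt},\quad
h_\pm=\frac{s_p\pm1}{2\sqrt{s_p}} .
\end{equation}
The functions $f_p^-$ and $g_p^-$ follow from $f_p^+$ and $g_p^+$ by the
substitution $(\alpha_p,\beta_p)\to(\beta_p^*,\alpha_p^*)$. A product of a $p$
mode and an $l$ mode has fast terms, of frequency $\pm(\omega_p+\omega_l)$, and
slow terms, of frequency $\pm\Delta$. Here
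\begin{equation}
\Delta=\omega_l-\omega_p=k\cdot v_p+o(k),\qquad v_p=\nabla\omega_p .
\end{equation}
Put $\zeta^+=\alpha_p\beta_p$ and $\zeta^-=\alpha_p^*\beta_p^*$, so that
$\zeta^+\zeta^-=n_p(1+n_p)$. In $Y^\sigma$ the fast terms cancel at order $k$,
because $k\cdot l=-k\cdot p-k^2$. Using $h_+-h_-=s_p^{-1/2}$, we get
\begin{equation}
Y^\sigma=-2\zeta^\sigma z+o(k),\qquad z=(k\cdot p)\sin\Delta t .
\label{Ysoft}
\end{equation}
Next, $V^{\sigma\sigma'\sigma'}=(p\cdot l)f_k^\sigma g_p^{\sigma'}g_l^{\sigma'}
-ig_k^\sigma Y^{\sigma'}$, and $-p^2h_+h_-=D_p$. Therefore
\begin{align}
V^{\sigma\sigma'\sigma'}&=2\zeta^{\sigma'}W^\sigma+\text{fast terms}+o(k^{1/2}),
\nonumber\\
W^\sigma&=f_k^\sigma D_p\cos\Delta t-\dot f_k^\sigma z/k^2 ,
\end{align}
where the fast terms have amplitude $O(k^{1/2})$.

The fast terms, the interval $[0,t_0]$, and the initial value each contribute
$O(k^{1/2})$ to $T^+$. With $I(t)=\int_0^tW^+ds$ we obtain, uniformly for
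$t\le\tau/(ck)$,
\begin{equation}
T^+=-2i\zeta^-I^*+o(k^{-1/2}).
\end{equation}
We insert this into $M$. The initial value and the interval $[0,t_0]$ contribute
$O(1)$. So do the fast terms, after an integration by parts, since
$I=O(k^{-1/2})$ and $\dot I=O(k^{1/2})$. The slow term is a total derivative, and
\begin{equation}
M=-2n_p(1+n_p)I^{*2}+o(1/k).
\end{equation}
Finally, an integration by parts in $I$ gives
\begin{align}
I+f_kz/k^2&=\Pi_pG+o(k^{-1/2}),\nonumber\\
G&=\int_0^tf_k(s)\cos\Delta s\,ds ,
\end{align}
where
\begin{equation}
\Pi_p=n\frac{\partial\omega_p}{\partial n}+(\hat k\cdot p)(\hat k\cdot v_p)
\label{Pi}
\end{equation}
is the longitudinal stress carried by one quasiparticle. Both summands depend on
$I$ only through the combination $I+f_kz/k^2$:
\begin{align}
T^++\mu Y^-&=-2i\zeta^-\Pi_pG^*+o(k^{-1/2}),\nonumber\\
M+\mu Y^+T^++\tfrac12\mu^2Y^+Y^-&=-2w_pG^{*2}+o(1/k),
\end{align}
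with the weight
\begin{equation}
w_p=n_p(1+n_p)\Pi_p^2 .
\end{equation}

By Eqs.~(\ref{exactN}) and (\ref{exactS}), the summand of $\cN_k^{(1)}$ is thus
$2w_p|\alpha_kG^*-\beta_k^*G|^2$ to leading order, and that of $S_k^{(1)}$ is
$2w_p|f_kG^*-f_k^*G|^2$. To evaluate them we use
$\alpha_kf_k^*-\beta_k^*f_k=\sqrt{s_k}\,e^{i\omega_kt}$ and
$s_k/\omega_k^2\simeq1/(2c^3k)$. Since $f_k$ and $\dot f_k$ change by a relative
amount $O(k)$ during $[0,t_0]$, we also have
$\alpha_k\pm\beta_k\to(c/c_0)^{\pm1/2}$. Define $x=\hat k\cdot v_p/c$ and
\begin{align}
J&=\int_0^\tau e^{is}\cos xs\,ds,\nonumber\\
|J|^2&=\frac{(\cos x\tau-\cos\tau)^2+(x\sin x\tau-\sin\tau)^2}{(1-x^2)^2}.
\label{J}
\end{align}
Our second result is then
\begin{align}
k\,\cN_k^{(1)}&\to F(\tau)=\frac1{c^3}\int_pw_p|J|^2,\label{F}\\
S_k^{(1)}&\to\frac2{c^4}\int_pw_p
\Big(\frac{\cos x\tau-\cos\tau}{1-x^2}\Big)^2,\label{Slim}\\
k\,\nu_k^{(1)}&\to\frac1{c^3}\int_pw_p
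\Big[\frac c{c_0}({\rm Re}\,J)^2+\frac{c_0}c({\rm Im}\,J)^2\Big].\label{nulim}
\end{align}
The integrands are regular at $x=\pm1$. The protocol enters $F$ only through the
final dispersion relation and the Bogoliubov spectrum $n_p$.

For $d\ge2$, $F(\tau)$ is strictly positive whenever $n_p$ is not identically zero
and $\tau$ is not a multiple of $\pi$. To see this, note that $J\ne0$ at
$x^2=1$, while for $x^2\ne1$ Eq.~(\ref{J}) shows that $J=0$ requires
$\sin\tau=0$. Moreover, $\Pi_p\ne0$ for almost every direction of $p$. This is
clear if $D_p>0$. If $D_p=0$, then $U^{\rm out}$ has a minimum at $p$, so $v_p=p$.

Equation (\ref{F}) has a simple interpretation. The number of pairs $(p,-p)$ has
variance $n_p(1+n_p)$. The two members of a pair separate with velocities
$\pm v_p$ and produce a stress $2\Pi_p\cos\Delta t$ at wave vector $k$. This random
stress drives the sound wave, as in Lighthill's theory of aerodynamic noise
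\cite{Lighthill}. The picture of separating pairs is familiar from quantum
quenches \cite{CC,HDR}. Related mechanisms are infrared cascading in cosmology
\cite{Barnaby} and soft phonon emission in scattering \cite{Cheung,Jensen}.

At large $\tau$ we have
$|J|^2/\tau\to\frac\pi2[\delta(x-1)+\delta(x+1)]$. Suppose that $d=3$ and that the
distribution of $x$ with weight $w_p$ has a continuous density near $x=1$. Then
$F(\tau)/(nk)\simeq\Gamma t$, with
\begin{equation}
\Gamma=\frac1{4\pi nc}\int_{|v|>c}\!\frac{p^2dp}{|v|}\,n_p(1+n_p)
\Big(D_p+\frac{c^2p}{v}\Big)^2
\end{equation}
and $v=d\omega_p/dp$. This is the Landau gain term of kinetic theory \cite{VR}. As
a check, a thermal distribution of linear phonons at temperature $\Theta$ gives
$\Gamma=3\pi^3\Theta^5/(20nc^5)$. This equals $2\Theta/(ck)$ times the known
damping rate $3\pi^3k\Theta^4/(40nc^4)$ \cite{HM,PS}, as detailed balance
requires.

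\subsection{Comparison with BdG rediagonalization}

In Refs.~\cite{KKIT,BL} the density fluctuation is linear in quasiparticle
operators, and it obeys a linear equation with deterministic coefficients. On a
homogeneous background, such an equation takes the vacuum of the modes $\pm k$ to
a pure Gaussian state. Hence $\cN_k^{\min}=0$, whatever the metric, the mass term,
or the dispersion relation. For the exact dynamics, Eqs.~(\ref{split}) and
(\ref{nulim}) give instead our third result:
\begin{equation}
\lim_{k\to0}\lim_{N\to\infty}nk\,\cN_k^{\min}\ge
\min\Big(\frac c{c_0},\frac{c_0}c\Big)F(\tau).
\label{nogo}
\end{equation}
No theory of this kind can therefore be correct at the first order in which
backreaction appears.

The discrepancy is sharpest when only the short-range shape of the interaction is
varied. Let $U_q$ be independent of time for $q\le q_0$, and let it jump at larger
$q$, where pairs are then created. The acoustic metric of Bogoliubov theory is
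flat and static, and $\beta_k=0$ for $k\le q_0$. A mean field correction of order
$1/N$ to the mode equation gives $B_k=O(1/N)$, so the rediagonalization formula
predicts $|B_k|^2=O(N^{-2})$. The exact spectrum satisfies
\begin{equation}
\lim_{N\to\infty}n\,\cN_k=\frac{F(\tau)+o(1)}{k}\qquad(k\to0).
\end{equation}
Here the long-wavelength phonons are created entirely by backreaction.

The effect does not depend on how phonons are defined, because it is visible in
$S_k$, which is measured directly. For a gapless free phonon field with bounded
$\beta_k$, the structure factor vanishes linearly in $k$. Its exact first
correction, Eq.~(\ref{Slim}), does not vanish.

\section{Conclusion and Discussion}
\label{sec:end}

We have obtained the particle creation spectrum of a homogeneous BEC, including
all backreaction effects of order $1/N$. The spectrum is the sum of a corrected
Bogoliubov term and a term that no rediagonalization can remove. At long
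wavelengths the correction is $F(ckt)/(nk)$. It comes from the fluctuations of
the stress of the created pairs, and a corrected effective metric cannot
reproduce it.

The limits were taken in a definite order. Our error bound holds for
$N\to\infty$ at fixed $L$ and $t$, and the scaling law concerns the exact
coefficient of $1/n$. We have not proved a bound that is uniform in $L$ and $t$.
We have also assumed a momentum cutoff in the interaction, and we have not treated
the trapped condensates allowed in Ref.~\cite{KKIT}.

The following estimate goes beyond what we have proved. Consider a
three-dimensional gas with healing length $\xi=1/c$, and a strong pulse of
duration $\xi/c$ that returns $U$ to its initial value. Then $n_k\sim(k\xi)^2$,
while the backreaction term is of order $(n\xi^3)^{-1}(k\xi)^{-1}$. Collisions
among the created pairs should be negligible during one period if
$k\xi\gg(n\xi^3)^{-1}$. We therefore expect backreaction to dominate the spectrum
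for $(n\xi^3)^{-1}\ll k\xi\ll(n\xi^3)^{-1/3}$.

\appendix

\section{Operator identities and error bounds}
\label{app:A}

Here $L$ and the time interval are fixed, and constants $C$ do not depend on $N$.
Let $|q|_1=(L/2\pi)\sum_i|q_i|$ and
\begin{equation}
K=1+\sum_q|q|_1a_q^\dagger a_q .
\end{equation}
This operator has integer eigenvalues and exceeds the number of excited atoms. It
commutes with the kinetic energy $H_0$, and $H_0\ge2\pi^2L^{-2}(K-1)$.

We first show that all moments of $K$ are bounded uniformly in $N$. Estimates of
this type are standard for mean field scaling \cite{BPS,BPPS}. The operator $r_q$
changes $K$ by at most $|q|_1$. Separating the two terms that contain $a_0$ or
$a_0^\dagger$ gives $\|r_q\phi\|\le3\|K^{1/2}\phi\|$. Thus the block of the
interaction $H_1=H-H_0\ge0$ between the eigenspaces $K=a$ and $K=a'$ has norm at
most $Ca$, and it vanishes for $|a-a'|>C$.

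The ground state $\Psi$ is smooth. Its energy satisfies $E\le C$, as the pure
condensate shows. We have
\begin{equation}
\av{K^j(H-E)K^j}=-\tfrac12\av{[K^j,[K^j,H_1]]}\le C\av{K^{2j-1}} .
\end{equation}
Together with $H\ge H_0$, this gives $\av{K^{2j+1}}\le C\av{K^{2j}}$. By
H\"older's inequality, every moment is bounded at $t=0$. The block estimate also
gives $|\partial_t\av{K^j}|\le C\av{K^j}$, first with $K$ replaced by
$\min(K,a)$ and uniformly in $a$. Gronwall's inequality then bounds the moments at
later times.

Fix a small $\kappa>0$ and put $R=N^\kappa$. We call a vector \emph{low} if it lies
in the subspace $K\le CR$. The moment bounds show that $\Psi(t)$ is low, up to a
tail that is smaller than any power of $N$ in every norm $\|K^j\cdot\|$. Each
operator used in this article maps the eigenspace $K=a$ into $K\le C(a+|q|_1)$,
with norm bounded by powers of $N$, $a$, and its wave number $q$. The tail is
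therefore negligible in all our finite products. We write $O(\ep^j)$ for a bound
$C\ep^jR^C$ on low vectors. The exponent of $R$ does not depend on $\kappa$, so
this is the meaning stated in Sec.~\ref{sec:first}.

The operator $a_0^{-1}:=a_0^\dagger(1+a_0^\dagger a_0)^{-1}$ is a right inverse of
$a_0$. For large $N$ it is also a left inverse on low vectors, since their
condensate is not empty. For $q\ne0$ define the mutually commuting operators
$y_q=a_0^{-1}a_q$, and put $y_0=1$ and
\begin{equation}
y(x)=\sum_{q\ne0}y_qe^{iq\cdot x},\qquad \ell=y-\frac{y^2}2+\frac{y^3}3 .
\end{equation}
Then $\psi=L^{-d/2}a_0(1+y)$. We define $\ep u_q$ as the Fourier coefficient of
$\ell(x)$; this is the precise form of Eq.~(\ref{log}).

The operator $y_q$ lowers $K$ by $|q|_1$, and $u_q$ lowers it by at least $|q|_1$.
Both therefore annihilate low vectors when $|q|_1>CR$. Consequently, every
momentum sum has at most $R^C$ relevant terms. Moreover, $y$ and its first two
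gradients are $O(\ep)$, and $r_q$ and $u_q$ are $O(1)$.

On low vectors, direct computation gives
\begin{equation}
[y_k,a_p^\dagger a_q]=\delta_{kp}y_q-\delta_{0p}y_ky_q .
\end{equation}
Hence
\begin{align}
[y(x),r_q]&=\ep\,(e^{-iq\cdot x}-y_q)(1+y(x)),\nonumber\\
[y(x),H_0]&=-\tfrac12\nabla^2y(x).
\end{align}
The right-hand sides commute with $y$, so the chain rule applies to $\ell(y)$.
We have $(1+y)\ell'=1+y^3$, and the term $y_q$ is independent of $x$. The first
line thus gives $[u_k,r_q]=\delta_{k+q,0}+O(\ep^3)$, which is Eq.~(\ref{ccr}). It
follows that $[u_q,H_1]=U_qr_q+O(\ep^3)$. Since $\ell''+\ell'^2=O(y^2)$, the second
line gives
\begin{equation}
[\ell,H_0]=-\tfrac12\big[\nabla^2\ell+(\nabla\ell)^2\big]+O(\ep^4).
\end{equation}
This proves Eq.~(\ref{eqU}). Finally,
\begin{equation}
[r_q,H]=-e_qr_q-i\ep\int e^{-iq\cdot x}\psi^\dagger q\cdot\nabla\psi\,d^dx ,
\end{equation}
and $\nabla\psi=\psi\nabla\ell-L^{-d/2}a_0y^3\nabla y$. The last term contributes
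$O(\ep N\ep^4)=O(\ep^3)$. The Fourier components of $\psi^\dagger\psi$ are $N$ at
zero wave vector and $r_p/\ep$ otherwise, so the first term gives
Eq.~(\ref{eqR}).

\section{Correlations in the initial state}
\label{app:B}

We prove (i)--(iii) at $t=0$. All frequencies here take their initial values, and
they are bounded away from zero at fixed $L$. Equation (\ref{eom}) reads
\begin{equation}
[\gamma_q^\sigma,H]=\sigma\omega_q\gamma_q^\sigma+\sigma\ep Q_q^\sigma+O(\ep^3).
\label{comm}
\end{equation}
Acting on the ground state, we obtain
\begin{equation}
(H-E+\omega_q)\gamma_q^+\Psi=-\ep Q_q^+\Psi+O(\ep^3).
\label{res}
\end{equation}
Since $H-E\ge0$, it follows that $\gamma_q^+\Psi=O(\ep)$.

Put $A_q=\ep a_0^\dagger a_q$. Then $u_q=A_q+O(\ep)$ and
$r_q=A_q+A_{-q}^\dagger+O(\ep)$. Up to $O(\ep)$, therefore,
\begin{equation}
\gamma_q^+=g_q^{+*}A_q-g_q^-A_{-q}^\dagger,\quad
\gamma_{-q}^-=g_q^+A_q^\dagger-g_q^{-*}A_{-q},
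\end{equation}
and these expressions are adjoint to each other. For every low vector $\chi$ we
conclude that
\begin{equation}
\av{\Psi|\gamma_q^-\chi}=O(\ep)\|\chi\| .
\label{left}
\end{equation}
Every nonconstant normal-ordered product thus has average $O(\ep)$, which proves
(i).

In $Q_k^+\Psi$, the terms containing $\gamma^+$ are $O(\ep)$. By
Eq.~(\ref{comm}), we also have
$(H-E)\gamma_p^-\gamma_l^-\Psi=(\omega_p+\omega_l)\gamma_p^-\gamma_l^-\Psi+O(\ep)$.
Using $H-E\ge0$ once more in Eq.~(\ref{res}), we find
\begin{equation}
\gamma_k^+\Psi=\frac\ep2\sum_{p+l=k}T^+\gamma_p^-\gamma_l^-\Psi+O(\ep^2),
\label{dress}
\end{equation}
with $T^+$ given by Eq.~(\ref{init}). The remainder is low, up to a negligible
tail, because the other two terms are.

The three factors of a triple commute. Equation (\ref{dress}) and (i) therefore
give (ii) for every triple that contains a $\gamma^+$. For
$X=\gamma_k^-\gamma_p^-\gamma_l^-$, stationarity gives
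\begin{equation}
0=\av{[X,H]}=-\Omega\av X-\ep V^{+++}+O(\ep^2),
\end{equation}
which completes (ii). For $X=\gamma_k^+\gamma_{-k}^+$, it gives
\begin{equation}
0=2\omega_k\av X+\ep^2\sum_pV^{-++}T^++O(\ep^3),
\end{equation}
which is the second relation in Eq.~(\ref{two}). To obtain the first, we apply
$\gamma_{-k}^-$ to Eq.~(\ref{dress}) and take the inner product with $\Psi$. The
main term is given by (ii), and the remainder is $O(\ep^3)$ by Eq.~(\ref{left}).

\end{document}
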